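\documentclass[12pt]{amsart}

\usepackage{amssymb, amsthm, amsfonts, amsmath}

\newcommand{\EE}{\mathcal{E}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\mm}{\mathfrak{m}}

\DeclareMathOperator{\TorTor}{\mathcal{T}\!\mathit{or}}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\codim}{codim}

\newtheorem*{MT}{Theorem}
\newtheorem*{AB}{Auslander--Buchsbaum Bound}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}[prop]{Lemma}

\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\begin{document}

\title[Homological Kleiman--Bertini by counting dimensions]
{The homological Kleiman--Bertini theorem by counting dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Miller and Speyer proved that on a homogeneous variety over any field,
a coherent sheaf has no higher $\TorTor$ with a general translate of
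another.  We give a short proof that uses no flatness theorem, no
generic freeness, and no double complex.  It suffices to put into
general position the finitely many closed sets on which the projective
dimensions of the two sheaves jump, and a dimension count does this.
\end{abstract}

\maketitle

We work with schemes of finite type over a field~$k$, which may be
finite or imperfect.  Algebraic groups are smooth, but need not be
connected or affine.  As in~\cite{MS}, an action of~$G$ on~$X$ is
called \emph{transitive} if the map
\[
  \phi : G \times X \to X \times X, \qquad (g,x) \mapsto (gx,x)
\]
is scheme-theoretically surjective: it is onto, and no nonzero local
function pulls back to zero.

This note gives a simpler proof of the following theorem of Miller and
Speyer~\cite{MS}.

\begin{MT}
Suppose that an algebraic group~$G$ acts transitively on a
variety~$X$, and that $\EE$ and $\FF$ are coherent sheaves on~$X$.
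Write $g\FF$ for the direct image of~$\FF$ under $x \mapsto gx$.  Then
$G$ has a dense open subset~$U$ such that
$\TorTor^X_i(\EE, g\FF) = 0$ for every $g \in U(k)$ and every $i > 0$.
\end{MT}

\begin{remark}
Two comments concern the generality of the statement.
\begin{enumerate}
\item
Transitivity forces $X$ to be smooth and equidimensional.  This is
standard, and \cite{MS} starts from it too, but we recall why.  We may
take $k$ algebraically closed.  If the nilradical $\NN$ of~$\OO_X$ is
nonzero, choose $m$ with $\NN^m \neq 0 = \NN^{m+1}$.  As
$G \times X_{\mathrm{red}}$ is reduced, any product of $m+1$ nilpotent
functions on $G \times X$ vanishes, so the nonzero ideal
$\NN^m \boxtimes \NN$ pulls back to zero under~$\phi$, a
contradiction.  Thus $X$ is reduced.  It therefore has a smooth closed
point, which $G(k)$ carries to all the other closed points.

\item
As in~\cite{MS}, the same set $U$ serves for every extension $k'$
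of~$k$: the vanishing holds on $X \times_k k'$ for all $g \in U(k')$.
We prove this as well.
\end{enumerate}
\end{remark}

The proof in~\cite{MS} has three steps.  It shows that $\phi$ is flat,
it uses a double complex to identify $\TorTor^X_i(\EE, g\FF)$ with a
$\TorTor$ sheaf on $G \times X$, and it kills that sheaf by
Grothendieck's generic freeness.  Sierra~\cite{Sie} extended the
Theorem to nontransitive actions, again by double complexes and
generic flatness; we do not treat her extension.  Levine
\cite[Introduction]{Lev} also describes a use of $\TorTor$-vanishing
for general translates of subvarieties in an older unpublished
manuscript, which we have not seen.

The proof below has none of these three steps, and involves no sheaf
on $G \times X$.  Its closest antecedent is Brion's treatment of
Cohen--Macaulay subvarieties \cite[Lemmas~1 and~2]{Bri}, based on a
lemma of Fulton and Pragacz \cite[p.~108]{FP}: general translates meet
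properly, and Cohen--Macaulay subvarieties that meet properly have no
higher $\TorTor$.  For arbitrary sheaves, proper intersection of the
supports is not enough.  The remedy is to move, along with the support
of a coherent sheaf~$\MM$, all of the sets
\[
  S_a(\MM) = \{x \in X : \pd_{\OO_{X,x}} \MM_x \geq a\},
  \qquad a \geq 0.
\]
Here $\pd$ is projective dimension, with $\pd 0 = -\infty$.  We show
that a general $g$ satisfies
\begin{equation} \label{position}
  \codim\bigl(S_a(\EE) \cap gS_b(\FF)\bigr) \geq a + b
  \quad\text{for all } a, b \geq 0,
\end{equation}
and that (\ref{position}) implies the vanishing.

The ingredients are classical.  Up to indexing, the $S_a$ are Scheja's
singularity sets~\cite{Sch}.  Lemma~\ref{count} and its proof are the
dimension count in Kleiman's theorem \cite[Theorem~2]{Kle}.
Proposition~\ref{local} is one inequality in a formula of Auslander
\cite[Theorem~1.2]{Aus}, and we prove it by the kind of argument used
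for the acyclicity lemma of Peskine and Szpiro~\cite{PS}.  That
Auslander's formula locates the top nonzero $\Tor$ after localization
is also well known; see Jorgensen~\cite{Jor}.  Our contribution is the
observation that these facts together prove the Theorem, which we have
not seen recorded.  Both statements are proved in full below, from the
theorem on dimensions of fibers and the Koszul complex.

One benefit of this route is that it tells which translates work, as
one wants to know when computing a product in $K$-theory by a single
tensor product.  Indeed, (\ref{position}) is also necessary.  If the
higher $\TorTor$ sheaves vanish and $x \in S_a(\EE) \cap gS_b(\FF)$,
then the tensor product of the minimal free resolutions of $\EE_x$ and
$(g\FF)_x$ is a minimal free resolution of length at least $a+b$, so
$\dim \OO_{X,x} \geq a+b$.  This converse is not used in the proof.

\section*{Proof of Theorem}

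Keep the notation of the Theorem, and set $n = \dim X$.  Points of~$X$
need not be closed.  For a closed subset $Y \subseteq X$, the number
$\codim Y = n - \dim Y$ is the least value of $\dim \OO_{X,x}$ for
$x \in Y$; it is $\infty$ if $Y$ is empty.  We begin with the
geometry.

\begin{lemma} \label{count}
Given closed subsets $Y$ and $Z$ of~$X$, there is a dense open subset
of~$G$ all of whose points~$g$, with values in any extension of~$k$,
satisfy
\[
  \codim(Y \cap gZ) \geq \codim Y + \codim Z.
\]
\end{lemma}

\begin{proof}
The theorem on dimensions of fibers \cite[Exercise~II.3.22]{Har},
applied to irreducible components, says the following about a morphism
$A \to B$.
\begin{itemize}
\item[(a)]
If all fibers over closed points have dimension at most~$e$, then
$\dim A \leq \dim B + e$.
\item[(b)]
If $B$ is equidimensional, then all fibers over some dense open subset
of~$B$ have dimension at most $\dim A - \dim B$.
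\end{itemize}
Over an algebraic closure of~$k$, the fiber of~$\phi$ over a closed
point $(y,z)$ is $\{g : gz = y\}$.  For fixed~$z$, these are the
fibers of the orbit map $G \to X$.  They are translates of one
another, so by~(b) they all have dimension at most $\dim G - n$.
Field extension does not change dimensions, so (a) shows that
$W = \phi^{-1}(Y \times Z)$ satisfies
\[
  \dim W \leq \dim Y + \dim Z + \dim G - n.
\]
Now apply (b), over~$k$, to the projection $W \to G$.  Its fiber
at~$g$ is $g^{-1}Y \cap Z \cong Y \cap gZ$, which therefore has
dimension at most $\dim Y + \dim Z - n$ for $g$ in a dense open set.
\end{proof}

The algebra is contained in the next inequality.  In it, and in the
bound that follows, $(R,\mm)$ is a regular local ring and all modules
are finitely generated.

\begin{prop} \label{local}
Suppose that $\Tor^R_q(M,N)$ is nonzero and of finite length, and that
$\Tor^R_i(M,N) = 0$ for $i > q$.  Then
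$\dim R \leq \pd M + \pd N - q$.
\end{prop}

We need only the easiest case of the Auslander--Buchsbaum formula.

\begin{AB}
Every $R$-module $Q$ has $\pd Q \leq \dim R$, with equality if $Q$ has
a nonzero submodule of finite length.
\end{AB}

\begin{proof}
A minimal free resolution shows that $\pd Q$ is the supremum of those
$i$ with $\Tor^R_i(Q,R/\mm) \neq 0$.  Resolve $R/\mm$ by the Koszul
complex on $d = \dim R$ generators of~$\mm$ (see
\cite[Chapter~19]{Eis} for both resolutions).  Then
$\Tor^R_i(Q,R/\mm)$ is zero for $i > d$, and for $i = d$ it is the
submodule of~$Q$ killed by~$\mm$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{local}]
Let $a = \pd M$, so $a \geq q$.  Tensor a minimal free resolution
of~$M$ with~$N$.  This gives a complex
$0 \to C_a \to \cdots \to C_0 \to 0$ of direct sums of copies of~$N$,
with homology $\Tor^R_i(M,N)$.  If $Q$ is the cokernel of
$C_{q+1} \to C_q$, then
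\[
  0 \to C_a \to \cdots \to C_q \to Q \to 0
\]
is exact.  Applying the inequality
$\pd(B/A) \leq \max(\pd B,\, \pd A + 1)$ a total of $a - q$ times,
starting from the left, we get $\pd Q \leq \pd N + a - q$.  But $Q$
contains $\Tor^R_q(M,N)$, so $\pd Q = \dim R$.
\end{proof}

It remains to compare the two inequalities.  For any coherent
sheaf~$\MM$, the set $S_a(\MM)$ is closed, because a finite free
resolution of a stalk extends to a neighborhood.  By the
Auslander--Buchsbaum bound it has codimension at least~$a$, and in
particular it is empty for $a > n$.  So Lemma~\ref{count}, applied to
the finitely many pairs $S_a(\EE)$, $S_b(\FF)$ with
$0 \leq a,b \leq n$, gives a dense open $U \subseteq G$ on which
(\ref{position}) holds.

Let $g \in U(k)$.  The sheaves $\TorTor^X_i(\EE,g\FF)$ are coherent,
and they vanish for $i > n$.  If they are not all zero, let $q$ be the
largest index of a nonzero one, and let $x$ be the generic point of an
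irreducible component of its support.  Its stalk at~$x$ is then
nonzero and of finite length.  Put $a = \pd \EE_x$ and
$b = \pd\,(g\FF)_x$, so that $x \in S_a(\EE) \cap gS_b(\FF)$.  By
(\ref{position}) and Proposition~\ref{local},
\[
  a + b \ \leq\ \dim \OO_{X,x} \ \leq\ a + b - q.
\]
Hence $q = 0$, which proves the Theorem.

For $g \in U(k')$, the preceding paragraph applies unchanged on
$X \times_k k'$.  Indeed, local free resolutions remain resolutions
after a field extension, so $x$ lies in the intersection of
$S_a(\EE)_{k'}$ with the translate of $S_b(\FF)_{k'}$, and
Lemma~\ref{count} gives (\ref{position}) for these sets. \qed

\end{document}
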